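\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{ass}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}

\begin{document}

\centerline{\large{Sharp Bounds on the Power Cost of Conditional Tests}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{Abstract}

{\small
This paper determines how much power can be lost by restricting attention to conditional, or similar, tests in Gaussian models with nuisance parameters, including weak IV and weak GMM. We show that every level $\alpha$ test is matched, at all alternatives simultaneously, by a conditional test whose power is lower by at most an explicit constant $\Delta(\alpha)$, equal to 7.97 percentage points at the 5\% level. The bound holds for any number of moments, any covariance structure, and nuisance parameters of any dimension. It cannot be improved, even in linear IV with the first stage confined to an open set. When the first stage is unrestricted, the worst-case loss is within $\alpha$ of $\Delta(\alpha)$, and exceeds 4.8 points at the 5\% level.
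}


\section{Introduction}

Conditioning is the standard way to remove nuisance parameters from weakly identified testing problems. Following Moreira (2003), one finds a statistic which is sufficient for the nuisance parameter under the null, and requires the test to have size $\alpha$ given each value of that statistic. The resulting tests are similar, and are easy to compute. Validity, however, requires only that the null rejection probability be at most $\alpha$ on average over the conditioning statistic. Conditioning gives up the freedom to move size between realizations of the statistic, and how much that freedom can be worth has been an open question.

The question matters because much of the optimality theory for weak identification is a theory of similar tests. Examples include D. Andrews, Moreira, and Stock (2006), Moreira and Moreira (2019), Montiel Olea (2020), and Aradillas Fern\'andez (2026) for linear instrumental variables (IV), and I. Andrews and Mikusheva (2016, 2022) for the generalized method of moments (GMM). The evidence that the restriction is harmless is numerical. In homoskedastic IV, D. Andrews, Moreira, and Stock (2008) compute a power envelope for invariant non-similar tests, and find it very close to the envelope for similar tests. The methods of Elliott, M\"uller, and Watson (2015) and Ketz, McCloskey, and Scherer (2025) allow related comparisons one problem at a time, but are practical only for low-dimensional nuisance parameters. To our knowledge no general bound has been available.\footnote{Two limiting cases are understood. I. Andrews and Mikusheva (2016) show that conditioning is asymptotically costless under strong identification, while Moreira, Ridder, and Sharifvaghefi (2026) study the conditional likelihood ratio test as the null and alternative become perfectly distinguishable. In other problems similarity can be very costly: see D. Andrews (2012) on moment inequalities.}

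This paper gives such a bound, and shows that it is sharp. For $\Phi$ the standard normal distribution function and $z_a=\Phi^{-1}(1-a)$, let
\begin{equation}\label{eq: Delta}
\Delta(\alpha)=\sup_{\alpha<a<1,\ b\ge0}\ \frac{\alpha}{a}\left\{\Phi(b-z_a)-\Phi(b-z_\alpha)\right\}.
\end{equation}
We prove that for any level $\alpha$ test there is a single conditional test whose power, at every alternative, is lower by no more than $\Delta(\alpha)$. The result covers linear IV with arbitrary error covariance, the Gaussian process experiment for weak GMM, and conditioning on ancillary statistics in conditionally Gaussian models. The key step is that in these problems the power of an optimal test rises with its level no faster than that of a one-sided $z$-test.

We then show that losses of this size occur in linear IV. For every $\alpha$, we construct heteroskedastic designs and a valid test whose average power exceeds that of every similar test by nearly $\Delta(\alpha)$. In these designs the first stage lies in a known open set. If the first stage is unrestricted our construction gives a loss of at least $\Delta(\alpha)-\alpha$. In that case we thus determine the worst-case loss to first order as $\alpha\to0$, but not exactly.

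Taken together, these results mean that an optimal similar test at the 5\% level is always within eight percentage points of optimal among all valid tests. They also mean that the near-equality of the two power envelopes found under homoskedasticity is not a general property of IV models.

Section \ref{sec: setting} describes the setting. Section \ref{sec: upper} derives the upper bound, and Section \ref{sec: lower} establishes its sharpness in linear IV. Proofs are collected in the Appendix.

\section{Conditional Tests in Gaussian Experiments}\label{sec: setting}

\subsection{Setting}

We observe a pair $(\xi,h)$, where $\xi\in\R^k$ and $h$ takes values in an arbitrary measurable space. The distribution of the data is indexed by $\gamma\in\Gamma_0\cup\Gamma_1$, and we test $H_0:\gamma\in\Gamma_0$ against $H_1:\gamma\in\Gamma_1$ at level $\alpha\in(0,1)$.

\begin{ass}\label{ass: gaussian}
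There is a probability measure $Q$ such that, under each $\gamma$, $h$ has a density $f_\gamma$ with respect to $Q$ and $\xi|h\sim N(\nu_\gamma(h),I_k)$ for a measurable function $\nu_\gamma$. For $\gamma\in\Gamma_0$, $\nu_\gamma\equiv0$.
\end{ass}

\begin{ass}\label{ass: matching}
For each $\gamma\in\Gamma_1$ there exists $\gamma_0\in\Gamma_0$ with $f_{\gamma_0}=f_\gamma$.
\end{ass}

Assumption \ref{ass: gaussian} makes $h$ sufficient under the null. Assumption \ref{ass: matching} says that $h$ alone cannot reveal that the null is false, though it may be very informative about where to look for a violation. Without some such condition $h$ could separate the hypotheses perfectly, and conditioning would discard this information.

\paragraph{Example: Linear IV} We observe reduced-form and first-stage estimates $\widehat\delta,\widehat\pi\in\R^K$, with
\begin{equation}\label{eq: IV}
\begin{pmatrix}\widehat\delta\\ \widehat\pi\end{pmatrix}\sim N\left(\begin{pmatrix}\beta\pi\\ \pi\end{pmatrix},\begin{pmatrix}\Sigma_{\delta\delta}&\Sigma_{\delta\pi}\\ \Sigma_{\pi\delta}&\Sigma_{\pi\pi}\end{pmatrix}\right),\qquad \beta\in\R,\quad\pi\in\Pi\subseteq\R^K,
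\end{equation}
where the covariance matrix $\Sigma$ is known and positive definite. We test $\beta=0$, which is a normalization. The statistics $\xi=\Sigma_{\delta\delta}^{-1/2}\widehat\delta$ and $h=\widehat\pi-\Sigma_{\pi\delta}\Sigma_{\delta\delta}^{-1}\widehat\delta$ are independent and satisfy Assumption \ref{ass: gaussian}. The mean of $h$ is $\pi-\beta\Sigma_{\pi\delta}\Sigma_{\delta\delta}^{-1}\pi$, so Assumption \ref{ass: matching} holds for every $\Sigma$ if $\Pi=\R^K$, and for every $\Pi$ if $\Sigma_{\pi\delta}=0$. $\square$

\paragraph{Example: Weak GMM} We observe a continuous $\R^k$-valued Gaussian process $g$ on a compact set $\Theta$, with known covariance function $\Sigma(\cdot,\cdot)$. Its mean $m$ lies in the reproducing kernel Hilbert space $\mathcal{H}$ of $\Sigma$, and we test $m(\theta_0)=0$. I. Andrews and Mikusheva (2022, Theorem 1) show that this experiment bounds the asymptotic performance of procedures in weakly identified GMM models. Suppose $\Sigma(\theta_0,\theta_0)$ is nonsingular, and follow I. Andrews and Mikusheva (2016) in setting
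\[
\xi=\Sigma(\theta_0,\theta_0)^{-1/2}g(\theta_0),\qquad h(\cdot)=g(\cdot)-\Sigma(\cdot,\theta_0)\Sigma(\theta_0,\theta_0)^{-1}g(\theta_0).
\]
These are independent, and the laws of $h$ are mutually absolutely continuous by the Cameron--Martin theorem. The law of $h$ is unchanged if we replace $m$ by $m(\cdot)-\Sigma(\cdot,\theta_0)\Sigma(\theta_0,\theta_0)^{-1}m(\theta_0)$, which lies in $\mathcal{H}$ and vanishes at $\theta_0$. Hence both assumptions hold. $\square$

\paragraph{Example: Two Measuring Devices} In the example of Cox (1958), a coin flip $h\in\{1,2\}$ selects a measuring device. We then observe $\xi\sim N(\gamma\iota_h,1)$, where $\iota_1$ and $\iota_2$ are known, and test $\gamma=0$ against $\gamma=1$. Here $h$ is ancillary, so Assumption \ref{ass: matching} is automatic. $\square$

\subsection{Three Classes of Tests}

A test is a measurable function $\varphi(\xi,h)$ with values in $[0,1]$. Throughout, $Z$ denotes a standard normal vector of the appropriate dimension. The conditional size of $\varphi$ is $a_\varphi(h)=\E[\varphi(Z,h)]$, where the expectation holds $h$ fixed.

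\begin{definition}
A test $\varphi$ has \textbf{level} $\alpha$ if $\E_\gamma[\varphi]\le\alpha$ for all $\gamma\in\Gamma_0$. It is \textbf{similar} if $\E_\gamma[\varphi]=\alpha$ for all $\gamma\in\Gamma_0$, and \textbf{conditional} if $a_\varphi(h)=\alpha$ for $Q$-almost every $h$.
\end{definition}

Conditional tests are similar, and similar tests have level $\alpha$. Under bounded completeness similar tests are also conditional, as happens in (\ref{eq: IV}) whenever $\Pi$ is open (Lehmann and Romano, 2005, Theorem 4.3.1). Our upper bound compares the smallest of these classes with the largest, and so does not require completeness.

\section{An Upper Bound on the Cost of Conditioning}\label{sec: upper}

A level $\alpha$ test can improve on conditional tests only by taking $a_\varphi(h)>\alpha$ for some $h$. We first bound what this gains at a given $h$, and then account for how often it can be done.

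\subsection{Power as a Function of Level}

Given $h$, maximizing average power over finitely many alternatives amounts to testing $N(0,I_k)$ against a mixture $\sum_jp_jN(\nu_j,I_k)$. The likelihood ratio for this problem, and the best power at size $a$, are
\[
L(x)=\sum_{j}p_je^{\nu_j'x-\|\nu_j\|^2/2},\qquad
B(a)=\max\left\{\E[\varphi(Z)L(Z)]:0\le\varphi\le1,\ \E[\varphi(Z)]=a\right\}.
\]
For a mixture with a single component, $B(a)=\Phi(\|\nu_1\|-z_a)$. No mixture has a steeper curve.

\begin{lemma}\label{lem: curve}
For any finite mixture there is $b\ge0$ such that $B(\alpha)=\Phi(b-z_\alpha)$ and $B(a)\le\Phi(b-z_a)$ for all $a\in[\alpha,1]$.
\end{lemma}

The proof uses the convexity of $\log L$. By the inequality of Ehrhard (1983), a convex function of a Gaussian vector has the same law as a convex function of one standard normal variable, a fact familiar from work on Gaussian concentration (e.g. Valettas, 2019; Fern\'andez-Unzueta, Melbourne, and Palafox-Castillo, 2025). This reduces the problem to one dimension, where the claim is an elementary relative of the contraction theorem of Caffarelli (2000).

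Lemma \ref{lem: curve} implies that $B(a)\le B(\alpha)+\kappa(a)$ for all $a\in[0,1]$, where $\kappa(a)=0$ for $a\le\alpha$ and
\[
\kappa(a)=\max_{b\ge0}\left\{\Phi(b-z_a)-\Phi(b-z_\alpha)\right\}\quad\text{for }a>\alpha.
\]
The maximum is attained at $b=\max\{0,(z_\alpha+z_a)/2\}$. Thus $\kappa(a)=2\Phi((z_\alpha-z_a)/2)-1$ for $\alpha<a\le1-\alpha$, while $\kappa(a)=a-\alpha$ for $a>\max\{\alpha,1-\alpha\}$. In particular $\kappa$ is continuous, and (\ref{eq: Delta}) gives
\begin{equation}\label{eq: kappa}
\kappa(a)\le\frac{a}{\alpha}\Delta(\alpha)\quad\text{for all }a\in[0,1].
\end{equation}

\subsection{Matching a Valid Test by a Conditional Test}

\begin{theorem}\label{thm: upper}
Suppose Assumption \ref{ass: gaussian} holds, and let $\varphi$ be any test.
\begin{itemize}
\item[(a)] There exists a conditional test $\psi$ such that
\[
\E_\gamma[\psi]\ge\E_\gamma[\varphi]-\E_\gamma\left[\kappa(a_\varphi(h))\right]\quad\text{for all }\gamma\in\Gamma_1.
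\]
\item[(b)] If, in addition, Assumption \ref{ass: matching} holds and $\varphi$ has level $\alpha$, then
\[
\E_\gamma[\psi]\ge\E_\gamma[\varphi]-\Delta(\alpha)\quad\text{for all }\gamma\in\Gamma_1.
\]
\end{itemize}
\end{theorem}

Part (a) bounds the advantage of a given test in terms of its conditional size, which can be simulated. Part (b) is uniform over tests and models. The same $\psi$ works at every alternative, so the result applies to all the usual optimality criteria at once.

\begin{corollary}\label{cor: criteria}
Under Assumptions \ref{ass: gaussian} and \ref{ass: matching}, restricting from level $\alpha$ tests to conditional tests worsens the optimal value of each of the following by at most $\Delta(\alpha)$: weighted average power, for any probability weights on $\Gamma_1$ for which it is defined; minimum power over any subset of $\Gamma_1$; and maximum regret relative to any fixed power envelope.
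\end{corollary}

For weighted average power the optimal conditional test is explicit: it compares an integrated likelihood ratio with its conditional null quantile (Moreira and Moreira, 2019; I. Andrews and Mikusheva, 2022). Corollary \ref{cor: criteria} bounds the shortfall of this test relative to all valid tests, with no need to compute a least favorable distribution. It does not say that every conditional test is nearly optimal.

Table \ref{table} reports $\Delta(\alpha)$ for conventional levels. Lemma \ref{lem: curve} is what makes these numbers small. Concavity of $B$ alone gives only $B(a)-B(\alpha)\le1-\alpha/a$, which leads to a bound of 25 points.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\hline
Level $\alpha$ & 10\% & 5\% & 1\% & 0.1\%\\
\hline
$\Delta(\alpha)$ & 9.89 & 7.97 & 5.88 & 4.54\\
$\underline\Delta(\alpha)$ & 3.71 & 4.82 & 5.23 & 4.47\\
\hline
\end{tabular}
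\caption{The constants (\ref{eq: Delta}) and (\ref{eq: lower Delta}) in percentage points, obtained by numerical maximization over the scalar $a$.\label{table}}
\end{table}

\paragraph{Example: Two Measuring Devices, continued}
Fix $(a,b)$ as in (\ref{eq: Delta}). Let the first device be chosen with probability $\alpha/a$, set $\iota_1=b$, and take $\iota_2\to\infty$. The best conditional test rejects when $\xi>z_\alpha$. A level $\alpha$ test can instead reject when $\xi>\iota_2/2$ on the second device, which uses almost no size and has power near one. This leaves conditional size close to $a$ for the first device. The difference in power converges to the expression in (\ref{eq: Delta}), so Cox's example is least favorable among all models satisfying Assumptions \ref{ass: gaussian} and \ref{ass: matching}. At the 5\% level the worst case has $\alpha/a\approx0.32$ and $b\approx1.33$. $\square$

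\section{Sharpness in Linear IV}\label{sec: lower}

One might expect linear IV to be far from this worst case. The conditioning statistic is complete under the null, so no non-trivial function of it is ancillary. Moreover, a test which spends extra size on some set of first-stage estimates must remain valid at the value of $\pi$ which makes that set most likely. This section shows that a Gaussian first stage can nonetheless act like Cox's coin flip.

\subsection{A First Stage That Reveals or Erases}

We index alternatives by a label $y\in\{1,...,M\}$, and encode the label in the mean of $h$. Sampling noise then decides whether the label is revealed or lost, and no mean vector makes the revealing event appreciably more likely than it is under the alternatives. Write $P_\mu$ for the law of $h\sim N(\mu,I_d)$.

\begin{lemma}\label{lem: erasure}
Fix $q\in(0,1)$, $\varepsilon>0$, and $R\ge1$. There exist integers $M$ and $d$, disjoint finite sets $S_1,...,S_M\subset\R^d$ of equal size, a Borel set $A\subset\R^d$, and a Borel map $\widehat y:\R^d\to\{1,...,M\}$ such that:
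\begin{itemize}
\item[(a)] $P_\mu\{h\in A\}\le q+\varepsilon$ for all $\mu\in\R^d$.
\item[(b)] $P_\mu\{h\in A,\ \widehat y(h)=y\}\ge q-\varepsilon$ for all $y$ and all $\mu\in S_y$.
\item[(c)] If $Y$ is uniform on $\{1,...,M\}$, $\mu$ is uniform on $S_Y$, and $h|(Y,\mu)\sim P_\mu$, then $Pr\{Y\in\mathcal{L}(h)\}\le q+\varepsilon$ for any measurable list $\mathcal{L}(h)\subseteq\{1,...,M\}$ with at most $R$ elements.
\end{itemize}
\end{lemma}

Parts (b) and (c) describe the familiar behavior of orthogonal signals at the decoding threshold, and we prove (c) by a standard change of measure from channel coding (see Polyanskiy, Poor, and Verd\'u, 2010). The difficulty is to obtain (a) as well, since a threshold on linear statistics can always be crossed by a large enough mean. We therefore use statistics of the form $\sum_i\pm\cos(\omega h_i)$ for a high frequency $\omega$. These are approximately normal, but their means lie in a fixed ball whatever the value of $\mu$, and we place the alternatives on the boundary of that ball.

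\subsection{Lower Bounds}

To state the result for an unrestricted first stage, define
\begin{equation}\label{eq: lower Delta}
\underline\Delta(\alpha)=\sup_{\alpha<a<1}\left\{\frac{\alpha}{a}\kappa(a)-\alpha\left(1-\frac{\alpha}{a}\right)\right\}\ \ge\ \Delta(\alpha)-\alpha.
\end{equation}

\begin{theorem}\label{thm: lower}
Fix $\alpha\in(0,1)$ and $\eta>0$, and consider tests of $\beta=0$ in (\ref{eq: IV}).
\begin{itemize}
\item[(a)] There exist $K$, a diagonal $\Sigma$, an open set $\Pi$, a finite set $\Pi_1\subset\Pi$, and a level $\alpha$ test $\varphi$, such that every similar test $\psi$ satisfies
\[
\frac{1}{|\Pi_1|}\sum_{\pi\in\Pi_1}\E_{\beta=1,\pi}[\varphi-\psi]\ge\Delta(\alpha)-\eta.
\]
\item[(b)] The same holds with $\Pi=\R^K$, and $\underline\Delta(\alpha)$ in place of $\Delta(\alpha)$.
\end{itemize}
\end{theorem}

Since $\Sigma$ is diagonal, these designs satisfy Assumptions \ref{ass: gaussian} and \ref{ass: matching}. Part (a) therefore shows that the constant in Theorem \ref{thm: upper}(b) is exact within linear IV. The designs have very many instruments and severe heteroskedasticity. They delimit what can be claimed for similar tests in general, and are not meant to describe a typical application.

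The two parts move size in opposite directions. In (a), a revealed label makes the alternative easy to detect, so the test saves its size for the event that the label is lost. This is not valid when $\Pi=\R^K$, since the label is lost with high probability when $\mu$ encodes no label at all. In (b) the test instead spends all its size on the revealing event, as Lemma \ref{lem: erasure}(a) permits. It then forgoes power $\alpha$ when the label is lost, which accounts for the second term in (\ref{eq: lower Delta}).

Let $\Delta^*(\alpha)$ be the worst-case loss of weighted average power from imposing similarity in (\ref{eq: IV}) with $\Pi=\R^K$, where the supremum is over $K$, $\Sigma$, and the weights.

\begin{corollary}\label{cor: unrestricted}
For all $\alpha\in(0,1)$, $\Delta(\alpha)-\alpha\le\underline\Delta(\alpha)\le\Delta^*(\alpha)\le\Delta(\alpha)$. As $\alpha\to0$, both $\Delta^*(\alpha)$ and $\Delta(\alpha)$ are asymptotically equivalent to $\Phi'(0)/(e\,z_\alpha)$.
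\end{corollary}

The worst-case cost of similarity thus vanishes as $\alpha\to0$, but only at rate $1/\sqrt{\log(1/\alpha)}$. At the 1\% level $\Delta^*(\alpha)$ lies between 5.2 and 5.9 points, and at the 5\% level between 4.8 and 8.0. Its exact value at a fixed level remains open.

\section{References}

\noindent Andrews, D.W.K. (2012), ``Similar-on-the-Boundary Tests for Moment Inequalities Exist, But Have Poor Power,'' Cowles Foundation Discussion Paper 1815R

\noindent Andrews, D.W.K., M.J. Moreira, and J.H. Stock (2006), ``Optimal Two-Sided Invariant Similar Tests for Instrumental Variables Regression,'' \emph{Econometrica}, 74(3), 715-752

\noindent Andrews, D.W.K., M.J. Moreira, and J.H. Stock (2008), ``Efficient Two-Sided Nonsimilar Invariant Tests in IV Regression with Weak Instruments,'' \emph{Journal of Econometrics}, 146(2), 241-254

\noindent Andrews, I. and A. Mikusheva (2016), ``Conditional Inference with a Functional Nuisance Parameter,'' \emph{Econometrica}, 84(4), 1571-1612

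\noindent Andrews, I. and A. Mikusheva (2022), ``Optimal Decision Rules for Weak GMM,'' \emph{Econometrica}, 90(2), 715-748

\noindent Aradillas Fern\'andez, A. (2026), ``Approximate Minimax Regret for Conditionally Similar Tests,'' arXiv:2611.06557

\noindent Caffarelli, L.A. (2000), ``Monotonicity Properties of Optimal Transportation and the FKG and Related Inequalities,'' \emph{Communications in Mathematical Physics}, 214, 547-563

\noindent Cox, D.R. (1958), ``Some Problems Connected with Statistical Inference,'' \emph{Annals of Mathematical Statistics}, 29(2), 357-372

\noindent Ehrhard, A. (1983), ``Sym\'etrisation dans l'espace de Gauss,'' \emph{Mathematica Scandinavica}, 53, 281-301

\noindent Elliott, G., U.K. M\"uller, and M.W. Watson (2015), ``Nearly Optimal Tests When a Nuisance Parameter Is Present Under the Null Hypothesis,'' \emph{Econometrica}, 83(2), 771-811

\noindent Fern\'andez-Unzueta, M., J. Melbourne, and G. Palafox-Castillo (2025), ``On Convex Functions of Gaussian Variables,'' arXiv:2510.06676

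\noindent Ketz, P., A. McCloskey, and J. Scherer (2025), ``Numerical Analysis of Test Optimality,'' arXiv:2512.19843

\noindent Lehmann, E.L. and J.P. Romano (2005), \emph{Testing Statistical Hypotheses}, Third Edition, Springer

\noindent Montiel Olea, J.L. (2020), ``Admissible, Similar Tests: A Characterization,'' \emph{Econometric Theory}, 36(2), 347-366

\noindent Moreira, H. and M.J. Moreira (2019), ``Optimal Two-Sided Tests for Instrumental Variables Regression with Heteroskedastic and Autocorrelated Errors,'' \emph{Journal of Econometrics}, 213(2), 398-433

\noindent Moreira, M.J. (2003), ``A Conditional Likelihood Ratio Test for Structural Models,'' \emph{Econometrica}, 71(4), 1027-1048

\noindent Moreira, M.J., G. Ridder, and M. Sharifvaghefi (2026), ``Power Bounds and Efficiency Loss for Asymptotically Optimal Tests in IV Regression,'' arXiv:2603.21004

\noindent Polyanskiy, Y., H.V. Poor, and S. Verd\'u (2010), ``Channel Coding Rate in the Finite Blocklength Regime,'' \emph{IEEE Transactions on Information Theory}, 56(5), 2307-2359

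\noindent Valettas, P. (2019), ``On the Tightness of Gaussian Concentration for Convex Functions,'' \emph{Journal d'Analyse Math\'ematique}, 139, 341-367

\subsection*{Appendix: Proofs}

\begin{lemma}\label{lem: ehrhard}(Ehrhard, 1983)
For nonempty closed convex sets $C_1,C_2\subseteq\R^k$ and $\lambda\in(0,1)$,
\[
\Phi^{-1}\left(Pr\{Z\in\lambda C_1+(1-\lambda)C_2\}\right)\ge\lambda\Phi^{-1}\left(Pr\{Z\in C_1\}\right)+(1-\lambda)\Phi^{-1}\left(Pr\{Z\in C_2\}\right),
\]
whenever the right-hand side is defined.
\end{lemma}

\paragraph{Proof of Lemma \ref{lem: curve}}
If $\nu_j=0$ for all $j$ with $p_j>0$, then $L\equiv1$ and $B(a)=a$, so we take $b=0$. Otherwise $\ell=\log L$ is convex, real-analytic, and non-constant. It is therefore unbounded above, and its level sets have Lebesgue measure zero.

Let $t_0=\inf\ell\ge-\infty$. The function $G(t)=\Phi^{-1}(Pr\{\ell(Z)\le t\})$ is a continuous, strictly increasing bijection from $(t_0,\infty)$ to $\R$. The sets $C_t=\{\ell\le t\}$ are closed and convex, with $\lambda C_s+(1-\lambda)C_t\subseteq C_{\lambda s+(1-\lambda)t}$, so $G$ is concave by Lemma \ref{lem: ehrhard}. Hence $u=G^{-1}$ is increasing and convex, $X=G(\ell(Z))$ is standard normal, and $L(Z)=e^{u(X)}$. By the Neyman--Pearson lemma,
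\[
B(a)=\int_{z_a}^\infty e^{u(s)}\Phi'(s)ds.
\]
Since $\alpha\le B(\alpha)<1$, there is a unique $b\ge0$ with $B(\alpha)=\Phi(b-z_\alpha)$. Define
\[
D(x)=\int_{-\infty}^x\left(e^{u(s)}-e^{bs-b^2/2}\right)\Phi'(s)ds.
\]
Then $D(z_a)=\Phi(b-z_a)-B(a)$ and $D(-\infty)=D(z_\alpha)=D(\infty)=0$. The integrand has the sign of the convex function $v(s)=u(s)-bs+b^2/2$.

Suppose $D(x)<0$ for some $x<z_\alpha$. Then $v(s_1)<0$ for some $s_1<x$, and $v(s_2)>0$ for some $s_2\in(x,z_\alpha)$. By convexity $v>0$ on $[s_2,\infty)$, so $D(\infty)>D(z_\alpha)$, a contradiction. Thus $D(z_a)\ge0$ for all $a\ge\alpha$. $\square$

\paragraph{Proof of Theorem \ref{thm: upper}}
Let $r(\gamma)=\E_\gamma[\varphi]-\E_\gamma[\kappa(a_\varphi(h))]$. We first show that for any $\gamma_1,...,\gamma_n\in\Gamma_1$ and probability weights $w_1,...,w_n$ there is a conditional test $\psi$ with
\begin{equation}\label{eq: average}
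\sum_jw_j\E_{\gamma_j}[\psi]\ge\sum_jw_jr(\gamma_j).
\end{equation}
Let $\bar f=\sum_jw_jf_{\gamma_j}$. Set $p_j(h)=w_jf_{\gamma_j}(h)/\bar f(h)$ where $\bar f(h)>0$, and $p_j(h)=w_j$ elsewhere. Define
\[
L(x,h)=\sum_jp_j(h)\exp\left\{\nu_{\gamma_j}(h)'x-\|\nu_{\gamma_j}(h)\|^2/2\right\}.
\]
The weighted average power of any test $\widetilde\varphi$ is then $\int\E[\widetilde\varphi(Z,h)L(Z,h)]\bar f(h)dQ(h)$.

If $\nu_{\gamma_j}(h)=0$ for all $j$ with $p_j(h)>0$, let $\psi(\cdot,h)=\alpha$. Otherwise $L(Z,h)$ is continuously distributed, and we let $\psi(x,h)=\I\{L(x,h)>c(h)\}$ for $c(h)$ its $1-\alpha$ quantile, which is measurable in $h$. The test $\psi$ is conditional, and for each $h$ it is most powerful at size $\alpha$ against $L(\cdot,h)$. By Lemma \ref{lem: curve} and monotonicity of $B$,
\[
\E[\varphi(Z,h)L(Z,h)]\le\E[\psi(Z,h)L(Z,h)]+\kappa(a_\varphi(h))\quad\text{for every }h.
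\]
Integrating against $\bar fdQ$ gives (\ref{eq: average}).

Now let $\mathcal{C}$ be the set of conditional tests, viewed as a subset of $L^\infty(N(0,I_k)\times Q)$. This set is convex and bounded. It is weak$^*$ closed, since it is defined by $0\le\psi\le1$ and the constraints $\int a_\psi f\,dQ=\alpha\int f\,dQ$ for $f\in L^1(Q)$. Hence it is weak$^*$ compact. Each map $\psi\mapsto\E_\gamma[\psi]$ is weak$^*$ continuous, because the law of the data under $\gamma$ is absolutely continuous with respect to $N(0,I_k)\times Q$.

For given $\gamma_1,...,\gamma_n$, the set $\{(\E_{\gamma_j}[\psi]-r(\gamma_j))_{j\le n}:\psi\in\mathcal{C}\}$ is thus compact and convex in $\R^n$. If it did not meet the non-negative orthant, strict separation would give probability weights violating (\ref{eq: average}). The closed sets $\{\psi\in\mathcal{C}:\E_\gamma[\psi]\ge r(\gamma)\}$, $\gamma\in\Gamma_1$, therefore have the finite intersection property, and by compactness they have a common element. This proves (a).

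For (b), take $\gamma_0$ as in Assumption \ref{ass: matching}. Then $\E_\gamma[a_\varphi(h)]=\E_{\gamma_0}[\varphi]\le\alpha$, so $\E_\gamma[\kappa(a_\varphi(h))]\le\Delta(\alpha)$ by (\ref{eq: kappa}). $\square$

\paragraph{Proof of Corollary \ref{cor: criteria}}
Each criterion is monotone in the power function, and worsens by exactly $\Delta(\alpha)$ when the power function is lowered by $\Delta(\alpha)$ everywhere. The result follows from Theorem \ref{thm: upper}(b). $\square$

\paragraph{Proof of Lemma \ref{lem: erasure}}
The construction depends on three integers $M$, $d$, and $J$, which we choose large in that order. Let $M$ be a power of two, and set
\[
t=\sqrt{2\log M},\qquad\sigma=t+\Phi^{-1}(q),
\]
where $M$ is large enough that $t>1$ and $\sigma>0$. Let $d$ be a multiple of $M$, so that there exist mutually orthogonal vectors $s_1,...,s_M\in\{-1,1\}^d$, obtained by repeating the rows of a Hadamard matrix. Let $\rho=\sigma/\sqrt{2d}$, which is less than one for large $d$. Define $\omega>0$ by $\rho=e^{-\omega^2/2}$, and let $T$ be the period of $x\mapsto\cos(\omega x)$. Finally, define
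\begin{gather*}
S_y=\left\{\mu:\mu_i=T\left(j_i+\tfrac{1-s_{yi}}{4}\right),\ j_i\in\{1,...,J\},\ i=1,...,d\right\},\\
F_y(h)=\sqrt{2/d}\,\sum_{i=1}^ds_{yi}\cos(\omega h_i),\qquad A=\left\{h:\max_yF_y(h)>t\right\},
\end{gather*}
and let $\widehat y(h)$ be the smallest maximizer of $F_y(h)$. The sets $S_y$ are disjoint and have $J^d$ elements each. For $\mu\in S_y$ we have $\cos(\omega\mu_i)=s_{yi}$, and the law of $F=(F_1,...,F_M)$ under $P_\mu$ depends on neither $\mu$ nor $J$.

\emph{Step 1: the limit of $F$.} For any $\mu$ and integer $n$, $\E_\mu[\cos(n\omega h_i)]=\rho^{n^2}\cos(n\omega\mu_i)$. The mean vector $\tau$ of $F$ therefore has elements $\tau_y=\rho\sqrt{2/d}\sum_is_{yi}\cos(\omega\mu_i)$. Since the vectors $s_y/\sqrt d$ are orthonormal, Bessel's inequality gives
\[
\|\tau\|^2\le2\rho^2\sum_i\cos^2(\omega\mu_i)\le2\rho^2d=\sigma^2.
\]
If $\mu\in S_y$ then $\tau=\sigma e_y$, for $e_y$ the $y$th unit vector. Further, $Var_\mu(\cos(\omega h_i))=\frac12+O(\rho^2)$ uniformly in $\mu$, so $Var_\mu(F)=I_M+O(\rho^2)$. The summands of $F$ are independent and uniformly $O(d^{-1/2})$. By the Lindeberg--Feller theorem, $F-\tau\Rightarrow N(0,I_M)$ as $d\to\infty$ with $M$ fixed, along any sequence of means $\mu$.

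\emph{Step 2: parts (a) and (b).} By Step 1 and compactness of the ball $\{\|\tau\|\le\sigma\}$,
\[
\limsup_{d\to\infty}\sup_{\mu\in\R^d}P_\mu\{h\in A\}\le\sup_{\|\tau\|\le\sigma}\sum_y\Phi(\tau_y-t).
\]
The largest coordinate of $\tau$ contributes at most $\Phi(\sigma-t)=q$. Every other coordinate is at most $\sigma/\sqrt2$, and at most $\sigma^2t^2$ of them exceed $1/t$. The right-hand side is thus at most
\begin{equation}\label{eq: reveal}
q+\sigma^2t^2\,\Phi(\sigma/\sqrt2-t)+M\,\Phi(1/t-t).
\end{equation}
As $M\to\infty$ the second term vanishes, since $\sigma/t\to1$. The third term vanishes as well, since $M=e^{t^2/2}$ and the bound $\Phi(-x)\le\Phi'(x)/x$ show that it is at most $e\Phi'(0)/(t-1/t)$.

For $\mu\in S_y$, Step 1 likewise gives
\begin{equation}\label{eq: decode}
\liminf_{d\to\infty}P_\mu\{h\in A,\ \widehat y(h)=y\}\ge Pr\left\{\sigma+Z_y>t,\ \max_{y'\ne y}Z_{y'}\le t\right\}\ge q-M\Phi(-t),
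\end{equation}
and $M\Phi(-t)\to0$ as $M\to\infty$.

\emph{Step 3: part (c).} For $s=\pm1$, Poisson summation gives
\[
w_s(x):=T\sum_{j\in\mathbb{Z}}\Phi'\left(x-T\left(j+\tfrac{1-s}{4}\right)\right)=1+2\sum_{n\ge1}s^n\rho^{n^2}\cos(n\omega x).
\]
Let $W_y(h)=\prod_iw_{s_{yi}}(h_i)$. Given $Y=y$ the coordinates of $h$ are independent, and their joint density is at most $W_y(h)/(JT)^d$. Let $U=[-\sqrt J,(J+1)T+\sqrt J]$ and $\lambda=Me^{-\sqrt\sigma}$. For any list with at most $R$ elements,
\[
Pr\{Y\in\mathcal{L}(h),\ h\in U^d,\ W_Y(h)\le\lambda\}\le\frac{\lambda}{M(JT)^d}\int_{U^d}|\mathcal{L}(h)|dh\le Re^{-\sqrt\sigma}\left(\frac{|U|}{JT}\right)^d.
\]
Hence
\[
Pr\{Y\in\mathcal{L}(h)\}\le Pr\{W_Y(h)>\lambda\}+Re^{-\sqrt\sigma}\left(\frac{|U|}{JT}\right)^d+2d\,\Phi(-\sqrt J).
\]
As $J\to\infty$ with $d$ fixed, $|U|/(JT)\to1$ and the last term vanishes. The first term does not depend on $J$, since $W_Y(h)=\prod_iw_1(h_i-\mu_i)$.

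Now let $d\to\infty$. Uniformly in $x$, $\log w_s(x)=2s\rho\cos(\omega x)-2\rho^2\cos^2(\omega x)+O(\rho^3)$. Since $2\rho^2d=\sigma^2$ and $d\rho^3\to0$,
\[
\log W_Y(h)=\sigma F_Y(h)-\frac{\sigma^2}{d}\sum_i\cos^2(\omega h_i)+o(1)\Rightarrow N(\sigma^2/2,\sigma^2),
\]
where we used Step 1 and $d^{-1}\sum_i\cos^2(\omega h_i)\to_p\frac12$. As $\log\lambda=t^2/2-\sqrt\sigma$, we obtain
\begin{equation}\label{eq: list}
\limsup_{d\to\infty}\limsup_{J\to\infty}\sup_{\mathcal{L}}Pr\{Y\in\mathcal{L}(h)\}\le\Phi\left(\frac{\sigma^2-t^2}{2\sigma}+\frac{1}{\sqrt\sigma}\right)+Re^{-\sqrt\sigma}.
\end{equation}
As $M\to\infty$, $(\sigma^2-t^2)/(2\sigma)\to\Phi^{-1}(q)$, so the right-hand side converges to $q$.

To conclude, choose $M$ so that (\ref{eq: reveal}) and the right-hand sides of (\ref{eq: decode}) and (\ref{eq: list}) are within $\varepsilon/2$ of $q$. Then choose $d$ large, and then $J$ large. $\square$

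\bigskip
For the proof of Theorem \ref{thm: lower} we use an auxiliary experiment. Take $(Y,\mu,h)$ as in Lemma \ref{lem: erasure}(c), with $\varepsilon<\min\{q,1-q\}$. For constants $b_0,b_1\ge0$ let $\nu_y=(b_0,b_1e_y')'\in\R^{M+1}$, with coordinates numbered $0,...,M$. Given $(Y,\mu,h)$, draw $\xi\sim N(\nu_Y,I_{M+1})$. Let $\overline\E$ denote expectation under this joint law.

\begin{lemma}\label{lem: conditional power}
Let $\bar b=(b_0^2+b_1^2)^{1/2}$. Every conditional test $\psi(\xi,h)$ satisfies
\[
\overline\E[\psi]\le(1-q-\varepsilon)\Phi(b_0-z_\alpha)+(q+\varepsilon)\Phi(\bar b-z_\alpha)+e^{\bar b^2/2}/\sqrt R.
\]
\end{lemma}

\paragraph{Proof of Lemma \ref{lem: conditional power}}
Fix $h$ with $a_\psi(h)=\alpha$. Let $p_y=Pr\{Y=y|h\}$ and $\mathcal{L}(h)=\{y:p_y>1/R\}$, which has at most $R$ elements. Let $p=\sum_{y\in\mathcal{L}(h)}p_y$. Writing $L_0=e^{b_0Z_0-b_0^2/2}$ and $L_y=e^{b_1Z_y-b_1^2/2}$,
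\[
\overline\E[\psi|h]=\sum_{y\in\mathcal{L}(h)}p_y\E[\psi L_0L_y]+(1-p)\E[\psi L_0]+\E[\psi L_0V],\qquad V=\sum_{y\notin\mathcal{L}(h)}p_y(L_y-1),
\]
where $\psi=\psi(Z,h)$ on the right-hand side. By the Neyman--Pearson lemma, the first two terms are at most $p\Phi(\bar b-z_\alpha)$ and $(1-p)\Phi(b_0-z_\alpha)$. The $L_y$ are independent with mean one, so $\E[V^2]\le e^{b_1^2}\sum_{y\notin\mathcal{L}(h)}p_y^2\le e^{b_1^2}/R$. Since $\E[L_0^2]=e^{b_0^2}$, the Cauchy--Schwarz inequality bounds the last term by $e^{\bar b^2/2}/\sqrt R$. Finally, $\overline\E[p]=Pr\{Y\in\mathcal{L}(h)\}\le q+\varepsilon$ by Lemma \ref{lem: erasure}(c), and $\bar b\ge b_0$. $\square$

\paragraph{Proof of Theorem \ref{thm: lower}}
We first construct $\varphi$ in the auxiliary experiment, where the null distributions are $\xi\sim N(0,I_{M+1})$ and $h\sim P_\mu$, independently. We then embed this experiment in (\ref{eq: IV}).

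\emph{Step 1: the test for part (a).} Choose $(a,b)$ attaining the supremum in (\ref{eq: Delta}) to within $\eta/3$. Set $q=1-\alpha/a$ and $b_0=b$. For $b_1$ large, let $a'=(\alpha-2\Phi(-b_1/2))/(1-q+\varepsilon)$, which lies in $(0,1)$, and define
\[
\varphi=\I\{h\in A\}\,\I\{\xi_{\widehat y(h)}>b_1/2\}+\I\{h\notin A\}\,\I\{\xi_0>z_{a'}\}.
\]
For $\mu\in\bigcup_yS_y$, Lemma \ref{lem: erasure}(b) bounds the null rejection probability by
\[
\Phi(-b_1/2)+(1-q+\varepsilon)a'<\alpha.
\]
By Lemma \ref{lem: erasure}(a) and (b),
\[
\overline\E[\varphi]\ge(q-\varepsilon)\Phi(b_1/2)+(1-q-\varepsilon)\Phi(b-z_{a'}).
\]
Subtract the bound in Lemma \ref{lem: conditional power}, and let first $\varepsilon\to0$ and $R\to\infty$, and then $b_1\to\infty$. We have $a'\to a$, and the difference converges to $\frac{\alpha}{a}\{\Phi(b-z_a)-\Phi(b-z_\alpha)\}$. We may therefore fix $(b_1,R,\varepsilon)$ so that $\overline\E[\varphi-\psi]\ge\Delta(\alpha)-2\eta/3$ for all conditional $\psi$.

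\emph{Step 2: the test for part (b).} Choose $a$ attaining the supremum in (\ref{eq: lower Delta}) to within $\eta/3$, and $b$ attaining $\kappa(a)$. Set $q=\alpha/a$, $b_0=0$, $b_1=b$, and $a'=\alpha/(q+\varepsilon)$, and define
\[
\varphi=\I\{h\in A\}\,\I\{\xi_{\widehat y(h)}>z_{a'}\}.
\]
By Lemma \ref{lem: erasure}(a), the null rejection probability is $a'P_\mu\{h\in A\}\le\alpha$ for every $\mu\in\R^d$. By Lemma \ref{lem: erasure}(b), $\overline\E[\varphi]\ge(q-\varepsilon)\Phi(b-z_{a'})$. Subtract the bound in Lemma \ref{lem: conditional power}, and let $\varepsilon\to0$ and $R\to\infty$. The difference converges to $q\kappa(a)-(1-q)\alpha$. We may therefore fix $(R,\varepsilon)$ so that $\overline\E[\varphi-\psi]\ge\underline\Delta(\alpha)-2\eta/3$ for all conditional $\psi$.

\emph{Step 3: embedding.} Let $K=(M+1)+d$, and partition $\pi$, $\widehat\pi$, and $\widehat\delta$ into blocks of these two sizes. For $r>0$ set
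\[
\Sigma_{\delta\delta}=I_K,\qquad\Sigma_{\pi\delta}=0,\qquad\Sigma_{\pi\pi}=\text{diag}\left(r^2I_{M+1},\,r^{-2}I_d\right),
\]
and $\Pi_1=\{(\nu_y',\mu'/r)':1\le y\le M,\ \mu\in S_y\}$. The vectors
\[
\widehat\delta_1,\qquad r\widehat\pi_2,\qquad\widehat\delta_2,\qquad\widehat\pi_1/r
\]
are independent with identity covariance. When $\beta=1$ and $\pi=(\nu_y',\mu'/r)'$, their means are $\nu_y$, $\mu$, $\mu/r$, and $\nu_y/r$. We use the test $\varphi(\widehat\delta_1,r\widehat\pi_2)$, whose average power over $\Pi_1$ is $\overline\E[\varphi]$.

In case (b) this test has level $\alpha$ on $\Pi=\R^K$. In case (a), let $\Pi=\{\pi:\E_{\beta=0,\pi}[\varphi]<\alpha\}$. This set is open because the rejection probability is continuous in $\pi$, and it contains $\Pi_1$ by Step 1.

Now let $\psi$ be similar on $\Pi$, and write it as a function of the four vectors above. The family of laws of $\widehat\pi$ for $\pi$ in an open set is complete, so $\E_{\beta=0}[\psi|\widehat\pi]=\alpha$ almost everywhere. Define $\bar\psi(\xi,h)$ by setting the first two arguments of $\psi$ to $(\xi,h)$, and integrating the last two against the standard normal law. By Fubini's theorem $\bar\psi$ is a conditional test in the auxiliary experiment.

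The total variation distance between $N(x,I)$ and $N(0,I)$ is at most $\|x\|$. Hence the average power of $\psi$ over $\Pi_1$ is at most
\[
\overline\E[\bar\psi]+\frac1r\max_{y,\ \mu\in S_y}\left(\|\mu\|+\|\nu_y\|\right).
\]
The maximum is over a finite set which does not depend on $r$ or $\psi$. Taking $r$ large enough that the second term is below $\eta/3$ completes the proof. $\square$

\paragraph{Proof of Corollary \ref{cor: unrestricted}}
The inequalities follow from (\ref{eq: lower Delta}), Theorem \ref{thm: lower}(b), and Corollary \ref{cor: criteria}. Since $\alpha z_\alpha\to0$, it remains to show that $z_\alpha\Delta(\alpha)\to\Phi'(0)/e$.

The hazard function $H(x)=\Phi'(x)/\Phi(-x)$ satisfies $H(x)\ge x$ and $H(x)/x\to1$ as $x\to\infty$, and $\log(a/\alpha)=\int_{z_a}^{z_\alpha}H(x)dx$. For $a\ge\alpha z_\alpha^2$ we have $(\alpha/a)\kappa(a)\le z_\alpha^{-2}$. For $\alpha<a<\alpha z_\alpha^2$ we have $z_a/z_\alpha\to1$ uniformly, and
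\[
\frac{\alpha}{a}\kappa(a)\le\frac{\alpha}{a}\Phi'(0)(z_\alpha-z_a)\le\frac{\Phi'(0)}{z_a}\cdot\frac{\alpha}{a}\log\frac{a}{\alpha}\le\frac{\Phi'(0)}{e\,z_a}.
\]
This gives $\limsup z_\alpha\Delta(\alpha)\le\Phi'(0)/e$. Conversely, for $a=e\alpha$ we have $z_\alpha(z_\alpha-z_a)\to1$, so
\[
z_\alpha\frac{\alpha}{a}\kappa(a)=\frac{z_\alpha}{e}\left\{2\Phi\left(\frac{z_\alpha-z_a}{2}\right)-1\right\}\to\frac{\Phi'(0)}{e}.\qquad\square
\]

\end{document}
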